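# A pigeonhole proof of the alphabet-dependent bound for linear locally repairable codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grezet, Freij-Hollanti, Westerbäck and Hollanti bounded the dimension of a linear code with dimension-locality $(\kappa,\delta)$, using chains of residual codes and an analysis of how repair sets overlap. We prove their theorem at full strength using only linear algebra and the pigeonhole principle. The code is shortened one dimension at a time, and a counter decides which repair set to use. Each step supplies one summand of the bound. Neither residual codes nor the Griesmer bound is used, and overlaps between repair sets are never examined.

## 1. The theorem and its background

Let $C\subseteq\mathbb F_q^n$ be a linear $[n,k,d]$ code, and write $C|_R$ for its restriction to a set $R$ of coordinates. Let $\kappa,\delta$ be positive integers. Following [1], $C$ has *dimension-locality* $(\kappa,\delta)$ if its coordinates are covered by a family of sets $R$, called *repair sets*, such that

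- $\dim C|_R\le\kappa$, and
- every nonzero word of $C|_R$ has weight at least $\delta$.

Repair sets may overlap arbitrarily, and may have different sizes and dimensions.

Put
$$\mathcal G(s,\delta)=\sum_{i=0}^{s-1}\left\lceil \frac{\delta}{q^i}\right\rceil .$$
For an integer $\lambda\ge0$, write $\lambda=a\kappa+b$ with $0\le b<\kappa$, and put
$$N(\lambda)=(a+1)\,\mathcal G(\kappa,\delta)-\mathcal G(\kappa-b,\delta).$$
Let $k^{(q)}_{\rm opt}(m,d)$ be the largest dimension of a linear code of length $m$ over $\mathbb F_q$ whose nonzero words all have weight at least $d$. We take it to be $0$ when $m<d$.

**Theorem 1** ([1, Theorem 1]). *Every linear $[n,k,d]$ code over $\mathbb F_q$ with dimension-locality $(\kappa,\delta)$ satisfies*
$$k\le\min_{\lambda\in\mathbb Z_{\ge0}}\Big\{\lambda+k^{(q)}_{\rm opt}\big(n-N(\lambda),\,d\big)\Big\}.$$

The inequality then also holds with $k^{(q)}_{\rm opt}$ replaced by any upper bound for it, such as the corresponding maximum over all codes, linear or not.

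### Previous work

Locality was introduced by Gopalan, Huang, Simitci and Yekhanin [2], and extended to several local erasures by Prakash, Kamath, Lalitha and Kumar [3]. Cadambe and Mazumdar [4] obtained the first bound of the above form, for a single local erasure. Their strategy is to find a large subcode that is constant on many coordinates and then delete those coordinates. Both [1] and this paper follow it.

The only previous proof of Theorem 1 that I know is the original one [1]. It rests on the residual codes of Griesmer [5] and of Solomon and Stiffler [6]. Li, Wei and Xiong [7] recently gave a self-contained proof of a shortening bound for $(r,\delta)$-locality that also covers nonlinear codes. That bound has no Griesmer terms, and for linear codes it is a consequence of Theorem 1 [1, Corollary 2].

### What is new

The contribution is the proof in Section 2.

Its basic step, shortening at a frequently repeated column, is known from a proof of the classical Griesmer bound. See Deng, Huang and Xiang [8, §3.2], and Kurz, Landjev and Rousseva [9] for generalized Hamming weights. We prove this step in full. The fact that locality survives shortening is also standard; see, for example, [10].

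The new idea is to apply this step inside repair sets, in an order governed by a periodic counter. This produces the summands of $N(\lambda)$ one by one, and it replaces both technical lemmas of [1]. It also gives a slightly stronger structural statement, recorded as Proposition 2.

## 2. Proof of Theorem 1

Fix the repair sets of $C$. For a linear subcode $D\subseteq C$, call $\dim D|_R$ the *rank* of the repair set $R$ in $D$. Ranks are at most $\kappa$, and they cannot increase when $D$ shrinks. A *zero coordinate* of $D$ is a coordinate at which every word of $D$ vanishes.

**Lemma.** *Suppose a repair set $R$ has rank $s\ge1$ in $D$. Then $D$ has a subcode $D'$ of codimension one in which $R$ has rank $s-1$, and which has at least $\lceil\delta/q^{s-1}\rceil$ more zero coordinates than $D$.*

*Proof.* Take a generator matrix of $D|_R$ with $s$ rows. Its first row is a nonzero word of $C|_R$, so at least $\delta$ columns have a nonzero first entry. Up to scalar multiples, there are only $q^{s-1}$ vectors with a nonzero first entry. Hence at least $\lceil\delta/q^{s-1}\rceil$ of these columns are proportional to one another.

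Let $i\in R$ index one of them, and put $D'=\{c\in D:c_i=0\}$. The $i$th coordinate is a nonzero linear functional on both $D$ and $D|_R$, so both dimensions drop by exactly one. All the proportional columns give new zero coordinates. ∎

We call the passage from $D$ to $D'$ a *cut in $R$*.

*Proof of Theorem 1.* For $\lambda>k$ the inequality is trivial, so let $\lambda=a\kappa+b\le k$. Starting from $D=C$, we make $\lambda$ cuts. A counter $t$ takes one value for each cut, running through
$$\kappa,\ \kappa-1,\ \dots,\ 1,\quad \kappa,\ \kappa-1,\ \dots,\ 1,\quad\dots$$
Ranks always refer to the current subcode $D$.

> **Rule.** Cut in a repair set of rank exactly $t$ if there is one. Otherwise, cut in any repair set of positive rank.

A repair set of positive rank exists before each cut, because $D\ne0$ and the repair sets cover the coordinates.

We claim that before each cut,
$$\text{some repair set has rank exactly } t,\quad\text{or all repair sets have rank at most } t. \tag{$*$}$$
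This is clear whenever $t=\kappa$. Suppose it holds before a cut with $t>1$.

- If some repair set has rank exactly $t$, we cut in such a set. Afterwards that set has rank exactly $t-1$.
- Otherwise, by $(*)$, all ranks are at most $t-1$. They remain so after the cut.

In both cases $(*)$ holds before the next cut, which proves the claim.

By $(*)$ and the rule, we always cut in a set of rank at most $t$. By the lemma, each cut therefore creates at least $\lceil\delta/q^{t-1}\rceil$ zero coordinates. The counter makes $a$ full rounds and then $b$ more steps, so the final subcode has at least
$$a\sum_{t=1}^{\kappa}\left\lceil\frac{\delta}{q^{t-1}}\right\rceil+\sum_{t=\kappa-b+1}^{\kappa}\left\lceil\frac{\delta}{q^{t-1}}\right\rceil=N(\lambda)$$
zero coordinates.

Delete exactly $N(\lambda)$ of them. The resulting linear code has length $n-N(\lambda)$ and dimension $k-\lambda$, and its nonzero words have weight at least $d$. Hence $k-\lambda\le k^{(q)}_{\rm opt}(n-N(\lambda),d)$. ∎

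## 3. What else the proof gives

The rule does not depend on $\lambda$, so one chain of subcodes serves all values of $\lambda$ at once. The covering hypothesis can also be weakened. Write $z(D)$ for the number of zero coordinates of $D$.

**Proposition 2.** *Let $C$ be a linear $[n,k]$ code over $\mathbb F_q$. Suppose that a family of sets $R$ satisfies the two conditions on repair sets in Section 1, and that its union contains an information set of $C$. Then there are subcodes*
$$C=C_0\supset C_1\supset\dots\supset C_k=0,\qquad \dim C_j=k-j,$$
*such that*
$$z(C_{j+1})-z(C_j)\ \ge\ \left\lceil\frac{\delta}{q^{\,\kappa-1-(j\bmod\kappa)}}\right\rceil\qquad(0\le j<k).$$
*In particular, $z(C_\lambda)\ge N(\lambda)$ for $0\le\lambda\le k$, and the bound of Theorem 1 holds for $C$.*

*Proof.* Section 2 used the covering hypothesis only to find a set of positive rank in a nonzero subcode. Such a set still exists, because no nonzero codeword vanishes on an information set. Make $k$ cuts by the rule, and let $C_j$ be the subcode after $j$ cuts. The cut applied to $C_j$ has counter value $t=\kappa-(j\bmod\kappa)$, which gives the stated inequality. ∎

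The other two theorems of [1] follow at once.

**Locality $(r,\delta)$.** Here the repair sets have size at most $r+\delta-1$ and local distance at least $\delta$. Let $\kappa_B$ be any integer upper bound on the dimension of such local codes. Theorem 1 with $\kappa=\kappa_B$ is [1, Theorem 2].

**The Singleton-type bound.** Let $d_h$ be the least support size of an $h$-dimensional subcode of $C$. The subcode $C_{k-h}$ shows that
$$d_h\le n-N(k-h)\qquad(1\le h\le k).$$
For $h=1$, write $k-1=a\kappa+b$ with $0\le b<\kappa$, so that $a+1=\lceil k/\kappa\rceil$. Then
$$d\le n-\left\lceil\frac k\kappa\right\rceil\mathcal G(\kappa,\delta)+\mathcal G(\kappa-b,\delta).$$
With $\kappa=\kappa_B$, this is [1, Theorem 3].

## 4. Comparison with the original proof

The proof in [1] builds a large coordinate set of small rank by adding whole repair sets. A whole repair set can raise the rank by too little or by too much, and most of that proof is spent correcting for this. It uses:

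1. the residual code theorem, iterated to give chains of residual codes with distance estimates;
2. the Griesmer bound, applied to the part of a local or residual code outside the set already built;
3. the closure operator and submodularity of rank;
4. a correction lemma, which selects a member of a residual chain by an intermediate value argument [1, Lemma 2];
5. a greedy union of repair sets, with a termination argument and splitting and subadditivity properties of $\mathcal G$ [1, Lemma 3];
6. a separate two-case construction for the remainder $b$.

Section 2 replaces all of these by the pigeonhole lemma and the invariant $(*)$. A cut lowers the dimension by exactly one, so nothing has to be corrected. Each cut supplies its own summand, so no inequality between values of $\mathcal G$ is needed. The remainder $b$ is an unfinished round of the counter.

In particular, the Griesmer bound is a consequence of the argument. Take all $n$ coordinates as the only repair set, with $\kappa=k$ and $\delta=d$. Then $n=z(C_k)\ge N(k)=\mathcal G(k,d)$, and the proof reduces to the one in [8, §3.2].
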